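\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Decoupled dynamics and scale invariance of memristive networks in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long chain of memristive elements with random voltage thresholds is known to start switching at a voltage independent of its length, provided that the threshold density is nonzero at the origin. We prove that this is one case of a scaling law that governs the whole dynamics, in every dimension and for memristance disorder of any finite contrast. For a threshold distribution function $F(x)\sim cx^p$ we show the following. {\it i}) In a network of any size and topology, the elements evolve independently to leading order when the voltage per element is small. {\it ii}) On a $d$-dimensional lattice of side $L$, driven by any waveform of amplitude $V_0=o(L)$, the rescaled conductance response depends on $V_0$ and $L$ only through $V_0^pL^{d-p}$. It is a compound Poisson process near the onset of switching and a deterministic curve beyond it, and it is scale invariant for $p=d$. {\it iii}) For general $F$, the dynamics threshold voltage stays away from zero and infinity if and only if $F(x)$ is comparable to $x^d$ near zero. Its limit is found exactly for a binary square lattice. {\it iv}) Near the onset there are no avalanches, however slowly the voltage is ramped.
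\end{abstract}

\maketitle

\section{Introduction}

Memristive elements are resistors whose resistance, or memristance, records the voltages applied to them in the past~\cite{chua,review}. Many real devices respond only above a threshold voltage, which varies from one device to the next. It is natural to ask how the response of a network of such devices depends on its size.

Pershin, Slipko and Di Ventra~\cite{psd} addressed this question for a chain of $N$ elements. They defined the dynamics threshold voltage $V^*$ as the bias at which some element starts to change with probability $1/2$. For a threshold density behaving as $f_0x^\gamma$ at small $x$ they found
\begin{equation}
V^*\simeq\left[\frac{(1+\gamma)\ln2}{f_0}\right]^{1/(1+\gamma)}N^{\gamma/(1+\gamma)},\label{old}
\end{equation}
which is independent of $N$ when $\gamma=0$. This scale invariance concerns only the first switching event, before any memristance has changed. It was derived for nearly equal memristances or for exponentially distributed thresholds.

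Later work includes exact solutions for synchronized switching in chains~\cite{sync}, a projector formulation for networks of elements without thresholds~\cite{ctd}, and simulations and mean-field theories of a conductance transition in two dimensions~\cite{sheldon}. The last problem is closely related to the random fuse model~\cite{kahng,hansen}. We know of no controlled result on the response of a large disordered network of threshold memristors with loops beyond its first switching event. The difficulty is that each change of a memristance redistributes the voltage everywhere. On a lattice with $d\ge2$ the disturbance decays as the $d$th inverse power of the distance and is not absolutely summable.

In this paper we determine the full time-dependent response. Each element $e$ has an initial memristance $R^0_e$, limiting values $R_{on,e}\le R_e^0\le R_{off,e}$, and a polarity $s_e=\pm1$. All memristances lie in a fixed interval $[R_-,R_+]$ with $R_->0$, and the ratio $R_+/R_-$ may be arbitrarily large. The thresholds $V_{t,e}$ are independent of one another and of all other parameters, and have a common continuous distribution function $F$. Except in Sec.~\ref{iff}, we assume that
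\begin{equation}
F(x)\sim cx^p,\qquad x\to0,\label{F}
\end{equation}
with $c,p>0$. In the notation of Eq.~(\ref{old}), $p=1+\gamma$ and $c=f_0/p$.

In Sec.~\ref{dec} we prove that the dynamics of an arbitrary network decouples at small voltage per element. Sec.~\ref{resp} contains the main result, the scaling law for the whole response of a disordered lattice. In Sec.~\ref{thr} we return to $V^*$ and give a necessary and sufficient condition for its scale invariance. Avalanches are treated in Sec.~\ref{aval}, and Sec.~\ref{concl} concludes.

\section{Decoupling of the switching dynamics in arbitrary networks}\label{dec}

\subsection{Network equations and isolated elements}

Consider a connected network of $N$ elements attached to a voltage source, and let $v_e$ be the drop along the reference direction of element $e$. The model of Ref.~\cite{psd} is
\begin{equation}
\frac{dR_e}{dt}=\beta s_e\psi(v_e,V_{t,e}),\qquad \psi(v,\theta)={\rm sgn}(v)\,(|v|-\theta)_+ ,\label{model}
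\end{equation}
where $y_+=\max(y,0)$. The rate is set to zero whenever it would take $R_e$ out of $[R_{on,e},R_{off,e}]$. This rule never drives two trajectories apart, because the larger one cannot sit at the lower limit and the smaller one cannot sit at the upper limit. Thus, if $R$ and $R'$ have the same limits and unstopped rates $\rho$ and $\rho'$, then $d|R-R'|/dt\le|\rho-\rho'|$. With Gronwall's inequality this gives uniqueness of solutions. It also gives continuous dependence on the parameters, a mismatch of the limits acting like a mismatch of initial values.

We write $v_e=Va_e/\ell$, where $V$ is the applied voltage and the number $\ell$ is chosen so that the local fields $a_e$ are of order one. For a lattice, $\ell$ is the side length. The drive is
\begin{equation}
V=V_0\varphi(\tau),\qquad \tau=\beta Et\in[0,T],\qquad E=V_0/\ell,\label{drive}
\end{equation}
with any piecewise continuous waveform $|\varphi|\le1$. Since memristances change at rates of order $\beta E$, the reduced time $\tau$ is the natural one. With $\theta_e=V_{t,e}/E$, Eq.~(\ref{model}) becomes $dR_e/d\tau=s_e\psi(\varphi a_e,\theta_e)$.

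Let $g_e=1/R_e$. A superscript $0$ marks initial values, $\delta g=g-g^0$, and products of vectors are componentwise. Let $\mathcal U$ be the space of drop patterns allowed by Kirchhoff's voltage law when the source is shorted. Kirchhoff's laws say that $a$ lies in a fixed translate of $\mathcal U$ and that $ga$ is orthogonal to $\mathcal U$. The total conductance is $G=\ell^{-2}\sum_eg_ea_e^2$.

For a vector $x$, define $\Gamma x$ as the element of $\mathcal U$ for which $g^0\Gamma x-x\perp\mathcal U$. Then $(g^0)^{1/2}\Gamma(g^0)^{1/2}$ is an orthogonal projector, of the kind used in Ref.~\cite{ctd}. Hence $\Gamma$ is symmetric and
\begin{equation}
\|\Gamma\|\le R_+,\qquad \sum_b\Gamma_{eb}^2\le R_+^2,\qquad 0\le r_e\equiv\Gamma_{ee}\le R^0_e .\label{Gam}
\end{equation}
Here $r_e$ is the initial effective resistance between the ends of $e$, with the source shorted.

Put $P=\delta g\,a$ and $\Delta G=G-G^0$. We have $a-a^0\in\mathcal U$, while the vector $ga-g^0a^0=g^0(a-a^0)+P=g(a-a^0)+\delta g\,a^0$ is orthogonal to $\mathcal U$. The first form of this vector identifies $a-a^0$, and the second gives a bound when multiplied by $a-a^0$:
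\begin{equation}
a-a^0=-\Gamma P,\qquad \|a-a^0\|_2\le R_+\|\delta g\,a^0\|_2 .\label{energy}
\end{equation}
Orthogonality also gives $\ell^2G=\sum_e g_ea_ea_e^0$ and $\ell^2G^0=\sum_eg_e^0a_ea_e^0$, so that
\begin{equation}
\ell^2\Delta G=\sum_eP_ea^0_e .\label{recip}
\end{equation}
Separating the diagonal term in Eq.~(\ref{energy}), we obtain
\begin{equation}
a_e=\frac{a_e^0+H_e}{D_e(R_e)},\qquad H_e=-\sum_{b\ne e}\Gamma_{eb}P_b,\qquad D_e(R)=1+r_e\Big(\frac1R-\frac1{R^0_e}\Big).\label{cavity}
\end{equation}
By Eq.~(\ref{Gam}), $D_e(R)$ lies between $1$ and $R_e^0/R$, so it is bounded away from zero and infinity.

All interaction is contained in $H_e$. Dropping it defines an {\it isolated element}, with memristance $\hat R_e$ and contribution $J_e$ to the sum (\ref{recip}):
\begin{equation}
\frac{d\hat R_e}{d\tau}=s_e\psi\Big(\frac{\varphi\,a^0_e}{D_e(\hat R_e)},\theta_e\Big),\qquad
J_e=\frac{(a_e^0)^2}{D_e(\hat R_e)}\Big(\frac1{\hat R_e}-\frac1{R_e^0}\Big).\label{iso}
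\end{equation}
The initial value and the stopping rule are the same as for $R_e$. If $\theta_e\ge|a_e^0|$, the isolated element never moves and $J_e=0$.

Put $w_e=1+|a^0_e|$ and $n=NE^p$. Consider any sequence of networks, initial states and waveforms, with $F$, $R_\pm$ and $T$ fixed, such that
\begin{equation}
E\to0,\qquad \frac1N\sum_ew_e^{4p+4}\le A\label{hyp}
\end{equation}
for a fixed $A$. The second condition only normalizes $\ell$. Nothing is assumed about the topology or about $n$, which bounds, up to a constant, the mean number of isolated elements that move. We will prove that, in probability,
\begin{equation}
\frac1n\sum_e\max_{\tau\le T}|R_e-\hat R_e|\to0,\qquad
\frac1n\max_{\tau\le T}\Big|\ell^2\Delta G-\sum_eJ_e\Big|\to0 .\label{main1}
\end{equation}

Below, $\langle\cdot\rangle$ denotes an average, and $C$ denotes constants that may depend on $F$, $R_\pm$, $T$ and $A$. For $K\ge2$ let $S_K=\{e:\theta_e\le Kw_e^2\}$, and let $\pi_e(K)$ be the probability that $e\in S_K$. Eq.~(\ref{F}) implies $F(x)\le Cx^p$ for all $x\ge0$. Hence $\pi_e(K)\le CK^pE^pw_e^{2p}$ and, by Eq.~(\ref{hyp}),
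\begin{equation}
\sum_e\pi_e(K)w_e^4\le CK^pn,\qquad \|\pi(K)\|_2^2\le CK^{2p}E^pn .\label{pi}
\end{equation}

\subsection{Elements with high thresholds}

Let $Y=\max_\tau\|a-a^0\|_2^2$. If $e\notin S_K$, then $|a_e^0|\le\theta_e/2$, and so
\[
|\psi(\varphi a_e,\theta_e)|\le\big(|a_e-a_e^0|-\theta_e/2\big)_+\le\frac{(a_e-a_e^0)^2}{2\theta_e}\le\frac{(a_e-a_e^0)^2}{2Kw_e^2}.
\]
Integrating over time and summing, we find
\begin{equation}
\sum_{e\notin S_K}w_e^2\max_\tau|R_e-R_e^0|\le\frac{TY}{2K}.\label{high}
\end{equation}
Memristances are bounded, so $|\delta g_e|$ and $\delta g_e^2$ are both at most $C|R_e-R^0_e|\le C$. Eqs.~(\ref{energy}) and (\ref{high}) then give
\[
Y\le R_+^2\max_\tau\|\delta g\,a^0\|_2^2\le C\sum_{e\in S_K}w_e^2+\frac{CY}{K}.
\]
Choose $K=K_0$ so large that the last term is at most $Y/2$. It follows that $Y$ and $\max_\tau\|\delta g\,a^0\|_2^2$ are at most $CX$, where $X=\sum_{e\in S_{K_0}}w_e^2$.

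By Eq.~(\ref{pi}), $\langle X\rangle\le C_0n$ for some constant $C_0$. The event $\Omega=\{X\le Bn\}$ therefore has probability at least $1-C_0/B$. We fix $B$ and let the constants depend on it for the rest of this section. On $\Omega$, for all $\tau\le T$ and all $K\ge2$,
\begin{equation}
Y\le Cn,\qquad \|P\|_2^2\le Cn,\qquad \sum_{e\notin S_K}w_e|P_e|\le\frac{Cn}{\sqrt K}.\label{apriori}
\end{equation}
The second bound follows from $P=\delta g\,a^0+\delta g\,(a-a^0)$. For the third, the same splitting bounds the sum by
\[
\sum_{e\notin S_K}w_e^2|\delta g_e|+\Big(Y\sum_{e\notin S_K}w_e^2\,\delta g_e^2\Big)^{1/2},
\]
and Eq.~(\ref{high}) applies to both terms.

\subsection{Interaction fields on elements with low thresholds}

We next show that, for each fixed $K$,
\begin{equation}
\frac1n\Big\langle{\bf 1}_\Omega\max_\tau\sum_{e\in S_K}|H_e|\Big\rangle\to0 .\label{Hsmall}
\end{equation}
The vector $P$ depends on all the thresholds in a complicated way. We avoid this dependence by taking the worst case over all vectors compatible with Eq.~(\ref{apriori}). The tools are those used to bound norms of random submatrices~\cite{bt,rv}.

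Fix $K'\ge2$. Let $\mathcal P$ be the set of vectors $x$ with $\|x\|_2^2\le Cn$ and $\sum_{b\notin S_{K'}}|x_b|\le Cn/\sqrt{K'}$, with the constants of Eq.~(\ref{apriori}). On $\Omega$ we have $P(\tau)\in\mathcal P$ at all times. Form an auxiliary set $\Lambda$ by including each element independently with probability $1/2$. Then
\[
\sum_{b\ne e}\Gamma_{eb}x_b=4\Big\langle{\bf 1}_{e\in\Lambda}\sum_{b\notin\Lambda}\Gamma_{eb}x_b\Big\rangle_\Lambda .
\]
Let $\xi_e={\bf 1}_{e\in S_K}$, and let $\mathcal P_\Lambda$ consist of the vectors of $\mathcal P$ that vanish on $\Lambda$. The average in Eq.~(\ref{Hsmall}) is at most
\begin{equation}
4\Big\langle\sup_{x\in\mathcal P_\Lambda}\sum_{e\in\Lambda}\xi_e|(\Gamma x)_e|\Big\rangle .\label{sup}
\end{equation}
The set $\mathcal P_\Lambda$ depends only on the thresholds outside $\Lambda$. Given $\Lambda$, it is independent of the $\xi_e$ in this sum.

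The symmetrization and contraction inequalities (Lemma 6.3 and Theorem 4.12 of Ref.~\cite{lt}) give the following. For independent Bernoulli variables $\xi_e$ with means $\pi_e$, independent symmetric signs $\varepsilon_e$, and any fixed bounded set of vectors $y$,
\[
\Big\langle\sup_y\sum_e\xi_e|y_e|\Big\rangle\le\sup_y\sum_e\pi_e|y_e|+4\Big\langle\sup_y\Big|\sum_e\varepsilon_e\xi_ey_e\Big|\Big\rangle .
\]
We apply this with $y=\Gamma x$, conditionally on $\Lambda$ and on the thresholds outside it. The first term is at most $\|\pi(K)\|_2\|\Gamma\|\|x\|_2\le CK^pE^{p/2}n$.

The sum in the second term equals $\sum_{b\notin\Lambda}Z_bx_b$, where $Z_b=\sum_{e\in\Lambda}\Gamma_{be}\varepsilon_e\xi_e$. We split it into the parts inside and outside $S_{K'}$, and use H\"older's inequality together with $\|y\|_{4/3}\le\|y\|_1^{1/2}\|y\|_2^{1/2}$. For every $x\in\mathcal P_\Lambda$ this gives
\[
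\Big|\sum_{b\notin\Lambda}Z_bx_b\Big|\le Cn^{1/2}\Big(\sum_{b\in S_{K'}\setminus\Lambda}Z_b^2\Big)^{1/2}+\frac{Cn^{3/4}}{K'^{1/4}}\|Z\|_4 .
\]
By Eq.~(\ref{Gam}), the matrix with entries $\Gamma_{be}^2$ has row and column sums at most $R_+^2$, and hence norm at most $R_+^2$. Independence and Eq.~(\ref{pi}) now yield
\begin{align*}
\Big\langle\sum_{b\in S_{K'}\setminus\Lambda}Z_b^2\Big\rangle&\le\sum_{b,e}\pi_b(K')\Gamma_{be}^2\pi_e(K)\le C(KK')^pE^pn,\\
\langle\|Z\|_4^4\rangle&\le3\sum_b\Big\langle\Big(\sum_e\Gamma_{be}^2\xi_e\Big)^2\Big\rangle\le3R_+^4\sum_e\pi_e(K)\le CK^pn .
\end{align*}
The expression (\ref{sup}) is therefore at most
\[
Cn\big[K^pE^{p/2}+(KK')^{p/2}E^{p/2}+K^{p/4}K'^{-1/4}\big].
\]
Letting $E\to0$ and then $K'\to\infty$ proves Eq.~(\ref{Hsmall}).

\subsection{Comparison with the isolated elements}

Let $\hat P_e=(1/\hat R_e-1/R_e^0)\,a_e^0/D_e(\hat R_e)$, so that $J_e=\hat P_ea_e^0$. The function $\psi$ is 1-Lipschitz in its first argument. By Eqs.~(\ref{cavity}) and (\ref{iso}), both $d|R_e-\hat R_e|/d\tau$ and $|P_e-\hat P_e|$ are then at most $C|H_e|+Cw_e|R_e-\hat R_e|$. Gronwall's inequality gives
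\begin{equation}
\max_\tau|R_e-\hat R_e|\le Ce^{Cw_e}\int_0^T|H_e|\,d\tau .\label{gron}
\end{equation}
In view of Eq.~(\ref{recip}), both errors in Eq.~(\ref{main1}) are bounded by $\mathcal E/n$, where
\[
\mathcal E=\sum_e\max_\tau|R_e-\hat R_e|+\max_\tau\sum_ew_e|P_e-\hat P_e| .
\]
Fix $K$ and $M$, work on $\Omega$, and divide the elements into three groups.

{\it a}) Elements of $S_K$ with $w_e\le M$ contribute at most an $M$-dependent constant times $\max_\tau\sum_{e\in S_K}|H_e|$, by Eq.~(\ref{gron}). The average of this is $o(n)$ by Eq.~(\ref{Hsmall}).

{\it b}) For elements of $S_K$ with $w_e>M$, let $W$ be the sum of their $w_e^2$. Since $|\hat P_e|\le Cw_e$ and $\|P\|_2^2\le Cn$, they contribute at most $CW+C\sqrt{Wn}$. By Eq.~(\ref{pi}), $\langle W\rangle\le CK^pn/M^2$.

{\it c}) Elements outside $S_K$ have $\hat R_e=R^0_e$ and $\hat P_e=0$. They contribute at most $Cn/\sqrt K$, by Eqs.~(\ref{high}) and (\ref{apriori}).

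Adding the three groups, we obtain
\[
\limsup\frac{\langle{\bf 1}_\Omega\mathcal E\rangle}{n}\le C\Big(\frac{K^p}{M^2}+\frac{K^{p/2}}{M}+\frac1{\sqrt K}\Big).
\]
Letting $M\to\infty$ and then $K\to\infty$ shows that the left-hand side vanishes. Since $B$ was arbitrary, Eq.~(\ref{main1}) is proved.

The factor $1/D_e$ is familiar from effective-medium theory~\cite{kirk}. Dilute laws of Clausius--Mossotti type have been proved for lattices and continua in which the perturbed places and their new conductances are prescribed in advance~\cite{mourrat,dg}. In a memristive network the coupled dynamics itself decides which elements change and by how much, so those results do not apply. Eq.~(\ref{main1}) covers this situation, and it does so on every graph.

\section{Scale invariance of the conductance response}\label{resp}

\subsection{General case, wide distribution of memristances}

Consider a periodic $d$-dimensional cubic lattice of side $L$, with $N=dL^d$ elements. The potential drops by $V$ over one period along the first axis. For $d=1$ this is the chain of Ref.~\cite{psd}, closed through the source. We take $\ell=L$. Then $\mathcal U$ consists of the gradients of periodic potentials and $a\in\hat x+\mathcal U$, where $\hat x_e$ is $1$ for elements along the first axis and $0$ otherwise. The data $(R^0_e,R_{on,e},R_{off,e},s_e)$ are independent for different elements and have a common, arbitrary joint law.

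We need some facts from homogenization theory. The conductivity of the infinite lattice is~\cite{kunn}
\begin{equation}
\sigma=\inf_\chi\sum_{i=1}^d\big\langle g^0(\hat x+\nabla\chi)^2\big\rangle_i ,\label{sigma}
\end{equation}
where the subscript $i$ refers to an element along axis $i$. The potential $\chi$ at each node is the same bounded function of finitely many nearby conductances. Along a minimizing sequence, $\hat x+\nabla\chi$ converges in mean square to a stationary field $a^\infty$. For the periodic lattice with $d\ge2$, Gloria, Neukamm and Otto~\cite{gno} proved, at any finite contrast, that
\begin{equation}
\sup_{L,e}\langle|a^0_e|^q\rangle<\infty\ \ \text{for every }q<\infty,\qquad L^{2-d}\langle G^0\rangle\to\sigma .\label{gno}
\end{equation}
For $d=1$ both statements are elementary, since $a^0_e=NR_e^0/\sum_bR_b^0$. By Markov's inequality, the second condition in Eq.~(\ref{hyp}) holds with probability close to one when $A$ is large. Thus Eq.~(\ref{main1}) applies whenever $V_0/L\to0$.

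An isolated element is specified by $\theta_e$ and by $\omega_e=(R^0_e,R_{on,e},R_{off,e},s_e,a_e^0,r_e)$. To find the statistics of $\omega_e$, choose $\chi$ within $\eta$ of the infimum (\ref{sigma}). For large $L$ the field $\hat x+\nabla\chi$ is admissible on the periodic lattice and has the same local statistics there. Since $g^0a^0\perp\mathcal U$,
\[
L^{-d}\Big\langle\sum_eg_e^0(\hat x+\nabla\chi-a^0)_e^2\Big\rangle\le\sigma+\eta-L^{2-d}\langle G^0\rangle=\eta+o(1).
\]
So $a^0$ and $a^\infty$ are approximated in mean square by the same local function of the conductances.

By Rayleigh's monotonicity principle, $r_e$ lies between the effective resistances computed in a fixed box around $e$ with shorted and with open boundary. On $\mathbb Z^d$ with bounded contrast, these two local quantities have a common limit $r^\infty_e$ as the box grows (Chap.~9 of Ref.~\cite{lp}). The law of large numbers for local functions, with the moment bounds (\ref{gno}), now gives
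\begin{equation}
\frac1N\sum_eh(\omega_e)\to\int h\,d\mu\label{lln}
\end{equation}
in probability, for every continuous $h$ of polynomial growth. Here $\mu$ is the law of $(R^0,R_{on},R_{off},s,a^\infty,r^\infty)$ for an element of the infinite lattice with uniformly random direction. It does not depend on $L$ or $V_0$.

Call an element {\it active} if $\theta_e<|a^0_e|$. Given all the $\omega_e$, elements are active independently, with probabilities $F(E|a_e^0|)$. Define
\begin{equation}
\lambda=cNE^p=c\,d\,V_0^pL^{d-p},\qquad d\nu(\omega,\theta)={\bf 1}_{0<\theta<|a|}\,p\theta^{p-1}d\theta\,d\mu(\omega),\label{lambda}
\end{equation}
where $a$ is the field component of $\omega$. The measure $\nu$ is finite. The ratio $F(E\theta)/(cE^p)$ is at most $C\theta^p$ and tends to $\theta^p$ uniformly on bounded intervals. Combining this with Eq.~(\ref{lln}), and using Eq.~(\ref{gno}) to discard large $|a|$, we get
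\begin{equation}
\frac1\lambda\Big\langle\sum_{e\ {\rm active}}h(\omega_e,\theta_e)\Big\rangle_\theta\to\int h\,d\nu\label{intens}
\end{equation}
in probability, for continuous $h$ of polynomial growth. The average is over the thresholds only.

Write $J(\tau;\omega,\theta)$ for the function defined by Eq.~(\ref{iso}). It is continuous in $(\omega,\theta)$, uniformly in $\tau$, and it satisfies $|J|\le Ca^2$ and $|\partial_\tau J|\le C|a|^3$. Now fix the waveform and let $L\to\infty$ with $V_0/L\to0$.

Suppose first that $\lambda\to\lambda_\infty\in(0,\infty)$. By Eq.~(\ref{pi}), the largest activation probability tends to zero. By Eq.~(\ref{intens}) and the Poisson limit theorem for independent rare events~\cite{kall}, the pairs $(\omega_e,\theta_e)$ of the active elements converge to the points $(\omega_k,\theta_k)$ of a Poisson process with intensity $\lambda_\infty\nu$. Since $n=\lambda/c$ is bounded, the error in Eq.~(\ref{main1}) tends to zero even without the factor $1/n$. Therefore
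\begin{equation}
L^2\Delta G(\tau)\ \longrightarrow\ \sum_kJ(\tau;\omega_k,\theta_k)\label{poisson}
\end{equation}
in distribution, as a random continuous function on $[0,T]$.

Suppose next that $\lambda\to\infty$. Given the $\omega_e$, Eq.~(\ref{intens}) shows that the mean of $\lambda^{-1}\sum_eJ_e(\tau)$ converges to $\int J\,d\nu$ and that its variance is $O(1/\lambda)$. Its Lipschitz constant in $\tau$ is bounded in probability, by Eq.~(\ref{intens}) with $h=|a|^3$. With Eq.~(\ref{main1}) we conclude that
\begin{equation}
\frac{L^2\Delta G(\tau)}{c\,d\,V_0^pL^{d-p}}\ \longrightarrow\ \Phi(\tau)\equiv\int J(\tau;\omega,\theta)\,d\nu\label{loop}
\end{equation}
in probability, uniformly on $[0,T]$. Finally, if $\lambda\to0$, then with probability tending to one no element is active and nothing moves.

Eqs.~(\ref{poisson}) and (\ref{loop}) are our main result. Throughout the range $V_0=o(L)$, and for every waveform, the leading-order response $L^2\Delta G(\tau)$ depends on amplitude and size only through $V_0^pL^{d-p}$. {\it For $p=d$ the size drops out, and the entire response in reduced time is scale invariant.} This includes the hysteresis loop of the rescaled excess current $L^2V\Delta G$ and, near the onset, its sample-to-sample fluctuations.

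\subsection{Chains}

For $d=1$ we have $a^\infty=R^0/\langle R^0\rangle$ and $r^\infty=R^0$, so that $D(R)=R^0/R$. An isolated element sees the reduced drop $\varphi\hat R/\langle R^0\rangle$, and $J=-(\hat R-R^0)/\langle R^0\rangle^2$. By the first limit in Eq.~(\ref{main1}), the change of the total memristance obeys
\begin{equation}
\Delta R_{tot}(\tau)\ \longrightarrow\ \sum_k\big[\hat R_k(\tau)-R_k^0\big]
\end{equation}
in the regime of Eq.~(\ref{poisson}). When the threshold density has the value $f_0>0$ at the origin, $\lambda=f_0V_0$. Under the condition for which Ref.~\cite{psd} found $V^*$ to be independent of $N$, the whole random curve $\Delta R_{tot}(\tau)$ thus has a limiting law independent of $N$.

\subsection{Equal initial memristances}

Let all elements have the same $R^0$, $R_{on}$ and $R_{off}$, with both polarities equally likely. Then $a^\infty=\hat x$ and $r^\infty=R^0/d$~\cite{kirk}. For an element along the field,
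\[
J=\frac{d}{R^0}\big[1-y(\hat R)\big],\qquad y(R)\equiv\frac1{D(R)}=\frac{d\,R}{(d-1)R+R^0}.
\]
The function $y$ is increasing and $y(R^0)=1$. Write $y_{on}=y(R_{on})$ and $y_{off}=y(R_{off})$.

Apply a voltage step, $\varphi=1$. An active element with $s=+1$ accelerates and reaches $R_{off}$. An active element with $s=-1$ slows down, and its $y$ tends to $\max(\theta,y_{on})$. Since
\[
\int_0^1[1-\max(\theta,y_{on})]\,p\theta^{p-1}d\theta=\frac{1-y_{on}^{p+1}}{p+1}
\]
and $G^0=L^{d-2}/R^0$, Eq.~(\ref{loop}) followed by the limit $\tau\to\infty$ gives
\begin{equation}
\frac{\Delta G}{G^0}\simeq\frac{c\,d}{2}\Big(\frac{V_0}{L}\Big)^p\left[\frac{1-y_{on}^{p+1}}{p+1}-(y_{off}-1)\right].
\end{equation}
The same formula holds for a cube between two plate electrodes. There $a^0=\hat x$ again, and the box bounds on $r_e$ apply to all but a vanishing fraction of the elements.

\section{Scale invariance of the dynamics threshold voltage}\label{thr}

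In this section we assume $R_{on,e}<R^0_e<R_{off,e}$, so that every element is free to move. The probability that a constant voltage $V$ causes no dynamics in the periodic lattice is
\begin{equation}
Q_L(V)=\Big\langle\prod_e\big[1-F(V|a_e^0|/L)\big]\Big\rangle ,
\end{equation}
and $V^*$ solves $Q_L(V^*)=1/2$.

\subsection{Power-law distribution of small thresholds}

Let $m_p=\sum_{i=1}^d\langle|a^\infty|^p\rangle_i$. The total mass of $\nu$ is $m_p/d$. The Poisson limit of Sec.~\ref{resp} therefore gives $Q_L(zL^{1-d/p})\to\exp(-c\,m_pz^p)$ for each $z>0$, and
\begin{equation}
V^*\simeq\Big(\frac{\ln2}{c\,m_p}\Big)^{1/p}L^{1-d/p}.\label{Vstar}
\end{equation}
For a chain, $m_p=\langle (R^0)^p\rangle/\langle R^0\rangle^p$. Eq.~(\ref{old}) is the special case of equal memristances, and the limit $\ln2/f_0$ at $p=1$ holds for any memristance distribution.

The exponent in Eq.~(\ref{Vstar}) is the weakest-link estimate familiar from fuse networks with equal conductances~\cite{hansen}, and we claim no novelty for it. Eq.~(\ref{Vstar}) adds that memristance disorder of any finite contrast leaves the exponent unchanged, and it gives the exact prefactor.

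\subsection{Arbitrary distribution of thresholds}\label{iff}

We now drop the assumption (\ref{F}). Let $\kappa=R_+/R_-$. Over the $L^d$ elements along the first axis, $a_e^0$ averages to exactly $1$. Comparison with the trial field $\hat x$ gives $\sum_e(a^0_e)^2\le\kappa L^d$. By the Cauchy--Schwarz inequality, at least $L^d/(4\kappa)$ elements then have $a^0_e\ge1/2$. This fact and a union bound yield
\begin{equation}
1-\sum_e\big\langle F(V|a_e^0|/L)\big\rangle\le Q_L(V)\le\exp\Big[-\frac{L^d}{4\kappa}F\Big(\frac V{2L}\Big)\Big].\label{two}
\end{equation}

Suppose that $c_-x^d\le F(x)\le c_+x^d$ for small $x$, with $c_\pm>0$. The upper bound extends to all $x$ with a larger constant. By Eqs.~(\ref{gno}) and (\ref{two}), for all large $L$ we have $Q_L(V)>1/2$ at some small fixed $V$ and $Q_L(V)<1/2$ at some large fixed $V$. So $V^*$ stays between two positive constants.

Conversely, suppose that $0<b_1\le V^*\le b_2$ for all large $L$. The upper bound in Eq.~(\ref{two}) gives $F(b_1/2L)\le4\kappa L^{-d}\ln2$. As $F$ is monotone, $F(x)\le Cx^d$ for all $x$. The lower bound in Eq.~(\ref{two}) then gives, for any $M$,
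\[
\frac12\le dL^dF(b_2M/L)+Cb_2^d\max_e\big\langle|a_e^0|^d\,{\bf 1}_{|a_e^0|>M}\big\rangle .
\]
By Eq.~(\ref{gno}), we can choose $M$ independent of $L$ so that the last term is at most $1/4$. Hence $F(b_2M/L)\ge L^{-d}/(4d)$, and $F(x)\ge c_-x^d$ for small $x$.

We have shown that {\it $V^*$ stays away from zero and infinity as $L\to\infty$ if and only if $F(x)/x^d$ stays away from zero and infinity as $x\to0$.}

\subsection{Square lattice with two memristance values}

For $d=p=2$ the prefactor follows from the conductivity. Let $\sigma(h)$ be the conductivity when $h$ is added to every conductance. Using $a^\infty$ as a trial field in Eq.~(\ref{sigma}) gives $\sigma(h)\le\sigma(0)+hm_2$ for small $h$ of either sign. Thus $m_2=\sigma'(0)$ whenever the derivative exists.

Let $R^0$ take the values $R_1$ and $R_2$ with equal probability. Planar duality~\cite{dykhne,bsw} gives $\sigma(h)=[(1/R_1+h)(1/R_2+h)]^{1/2}$, and so $m_2=(R_1+R_2)/(2\sqrt{R_1R_2})$.

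Consider the threshold density $(x/V_s^2)e^{-x/V_s}$, for which $p=2$ and $c=1/(2V_s^2)$. In Ref.~\cite{psd} it served as the example that is not scale invariant, since $V^*$ grows as $\sqrt N$ in a chain. On the square lattice it is scale invariant, and Eq.~(\ref{Vstar}) gives the exact limit
\begin{equation}
V^*\to2V_s\left(\frac{\sqrt{R_1R_2}}{R_1+R_2}\,\ln2\right)^{1/2}
\end{equation}
at any ratio $R_1/R_2$.

\section{Absence of switching avalanches near the threshold}\label{aval}

Ref.~\cite{psd} found avalanches in ladders, where one switching event sets off another, and anticipated a larger role for them in higher dimensions. Eq.~(\ref{main1}) limits this role. On any network, the elements that would not move in isolation change by a total amount $o(n)$. Near the threshold we can say more, with no restriction on the duration of the drive.

Assume Eq.~(\ref{hyp}) with $n$ bounded. Let $S=S_2$, and now put $X=\sum_{e\in S}w_e^2$, which is bounded in probability. Consider any state in which only elements of $S$ have left their initial values. Then $P$ vanishes outside $S$, and Eq.~(\ref{energy}) gives $\|P\|_2\le C\sqrt X$. Hence, for every $b$,
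\[
|H_b|\le\eta_b\equiv C\Big(X\sum_{e\in S,\,e\ne b}\Gamma_{be}^2\Big)^{1/2}.
\]
The mean of $\sum\Gamma_{be}^2$ over distinct $b,e\in S$ is at most $R_+^2\|\pi(2)\|_2^2$, which tends to zero by Eq.~(\ref{pi}). So $\max_{b\in S}\eta_b\to0$ in probability.

An element $b\notin S$ has $a_b=a_b^0+H_b$ and $\theta_b>2|a_b^0|+2$. It can exceed its threshold only if $\eta_b>\theta_b/2>1$. By Eq.~(\ref{Gam}), $\eta_b\le C\sqrt X$ and $\sum_b\eta_b^2\le CX^2$, so at most $CX^2$ elements have $\eta_b>1$. Given $S$, each $\theta_b$ outside $S$ has its original law conditioned on $\theta_b>2w_b^2$. The conditional probability that some $b\notin S$ has $1<\theta_b/2<\eta_b$ is therefore at most
\[
\frac{CX^2F(CE\sqrt X)}{1-\max_b\pi_b(2)},
\]
which tends to zero in probability. When no such $b$ exists, the solution with all elements outside $S$ frozen solves the full equations, and by uniqueness it is the true one.

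Thus, with probability tending to one, only elements of $S$ ever move, and their mutual fields are uniformly $o(1)$. This holds simultaneously for all waveforms with $|\varphi|\le1$ and for all times.

On the lattice, ramp the voltage up to $V_0$ at any speed, including the adiabatic limit. An element of $S$ that is free to move starts at the voltage $V_0[\theta_e/|a_e^0|+o(1)]$, if this is below $V_0$. The argument leading to Eq.~(\ref{intens}) applies equally to the elements of $S$. It shows that the ratios $\theta_e/|a_e^0|$ in this range converge to a Poisson process with a continuous intensity, whose points are distinct. With probability tending to one, no two elements start at the same voltage. There are no avalanches at the onset in any dimension.

\section{Conclusions}\label{concl}

We have shown that the scale invariance found in Ref.~\cite{psd} for the first switching event in a chain extends to the whole response of disordered memristive lattices in every dimension. The reason is that rare low-threshold elements act independently to leading order, on any graph, in spite of their long-range coupling. On a lattice the response is controlled by the single parameter $V_0^pL^{d-p}$ for all $V_0=o(L)$. The one-dimensional criterion of a nonzero threshold density at the origin becomes $F(x)\sim cx^d$. For the dynamics threshold voltage, comparability of $F$ with $x^d$ is both necessary and sufficient.

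The results have three limitations. The reduced duration $T$ in Secs.~\ref{dec} and \ref{resp} is arbitrary but fixed, so long times are taken after the large-size limit; only the results of Secs.~\ref{thr} and \ref{aval} are uniform in time. For lattices with unequal memristances we used periodic boundary conditions, because the cited bounds (\ref{gno}) are stated for that geometry. Finally, we have not treated voltages of order $L$, where a finite fraction of the elements moves and the collective transitions of Ref.~\cite{sheldon} can occur.

\end{document}
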